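\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Short Proofs of Three Outer Bounds on the Storage-Repair Bandwidth Tradeoff of Exact-Repair Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sasidharan, Prakash, Krishnan, Vajha, Senthoor and Kumar established three upper bounds on the file size of an exact-repair regenerating code. This paper gives short, self-contained proofs of all three, with the same constants and over the full range of parameters.

The first two, the \emph{repair-matrix bound} and the \emph{improved Mohajer-Tandon bound}, hold for arbitrary codes and were originally obtained by separate arguments. We read both off a single elementary lemma on the rows of the repair matrix.

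The third bound determines the tradeoff of linear codes when $k=d=n-1$. Its earlier proofs, including Tian's recent extension to nonlinear codes, are recursive. We prove it in one step. A block Cauchy determinant is formed from the repair equations, and the bound says that this rational function has no more zeros at $0$ and $\infty$ than it has poles.
\end{abstract}

\section{Introduction}

\subsection{Regenerating Codes}

An exact-repair (ER) regenerating code \cite{Dim} with parameters $(n,k,d),(\alpha,\beta)$, where $1\le k\le d<n$, stores a file of entropy $B$ on $n$ nodes. The content $W_i$ of node $i$ is a function of the file and has entropy at most $\alpha$. Any $k$ nodes determine the file. Any node can be rebuilt exactly from any $d$ other nodes, each of which sends a function of its own content having entropy at most $\beta$. The code is \emph{linear} if the file, the contents and the messages are vectors in $\mathbb F^B$, $\mathbb F^\alpha$ and $\mathbb F^\beta$ for a finite field $\mathbb F$, and all the maps involved are linear.

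Discarding all but $d+1$ nodes leaves an ER code for the same file. We therefore take $n=d+1$ throughout, and write $e=d+1-k$.

\subsection{The Storage-Repair Bandwidth Tradeoff}

For $0\le q\le k$ and $p=k-q$, put
\begin{equation}\label{eq:Bq}
B_q\;=\;q\alpha+\sum_{v=q}^{k-1}(d-v)\beta\;=\;q\alpha+\frac{p\,(2(d-k)+p+1)}{2}\,\beta .
\end{equation}
The cut-set bound of \cite{Dim} is
\[
B\;\le\;\hat B\;:=\;\sum_{v=0}^{k-1}\min\{\alpha,(d-v)\beta\}\;=\;\min_q B_q .
\]
It is tight if a replacement node may differ from the node it replaces. Under exact repair it is in general not attained \cite{Shah}, not even asymptotically \cite{Tia433,SSK}. Operating points between the two ends of the tradeoff are written as
\[
\alpha=(d-\mu)\beta-\theta,\qquad \mu\in\{0,\dots,k-2\},\quad 0\le\theta<\beta .
\]
At such a point $\hat B=B_{\mu+1}$.

\subsection{Results}

We give new proofs of the two theorems announced in the introduction of Sasidharan et al.\ \cite{SPK}. The first combines two bounds, which we now define.

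The repair-matrix bound originates in \cite{SSK}. For $1\le q\le k-2$, let
\begin{equation}\label{eq:lN}
\ell_q=\min\{q+1,\,k-q\},\qquad N_q=\sum_{i=1}^{\lfloor (k-q)/\ell_q\rfloor}(d+1-q-i\ell_q).
\end{equation}
Explicitly, $N_q=e$ if $k-q<q+1$. Otherwise $N_q=r\big(d+2-\frac{(q+1)(r+3)}2\big)$, where $r=\lfloor\frac{k-q}{q+1}\rfloor$. The four entries of \cite[Table~I]{SPK} are thus
\begin{align*}
\epsilon_0&=\frac{N_\mu(\ell_\mu-1)(\beta-\theta)-\theta}{N_\mu\ell_\mu+1}, &&1\le\mu\le k-2,\\
\epsilon_1&=\frac{N_{\mu+1}\big((\ell_{\mu+1}-2)\beta+\theta\big)}{N_{\mu+1}\ell_{\mu+1}+1}, &&0\le\mu\le k-3.
\end{align*}
Let $\delta$ be the largest of $0$ and those of $\epsilon_0,\epsilon_1$ that are defined, and put $B_{\rm RM}=\hat B-\delta$.

The second bound improves one due to Mohajer and Tandon \cite{MT}. For $2\le p\le k$, write $e=a(p-1)+b$ with integers $a\ge0$ and $0\le b<p-1$. For $p\le1$, where this division is undefined, take any $a,b\ge0$ with $e=a(p-1)+b$. Put
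\begin{equation}\label{eq:MT}
B_{\rm MT}=\min_{0\le p\le k}\frac{\alpha\big(2(k-p)(1+a)+k(1+2a)\big)+b\min\{\alpha,p\beta\}+\frac{(1+2a)p(2(d-k)+p+1)}{2}\beta}{3+4a}.
\end{equation}

\begin{thm}[{\cite[Thm.~I.1]{SPK}}]\label{thm:general}
Every ER code satisfies $B\le\min\{B_{\rm RM},B_{\rm MT}\}$.
\end{thm}

The second theorem first appeared in the work of Prakash and Krishnan \cite{PK}. Other proofs for linear codes are due to Elyasi, Mohajer and Tandon \cite{EMT} and to Duursma \cite{Du15}. Tian \cite{Tia26} has recently removed the hypothesis of linearity.

\begin{thm}[{\cite[Thm.~I.2]{SPK}}]\label{thm:linear}
Every linear ER code with $k=d=n-1$ and $n\ge4$ satisfies
\[
B\le\begin{cases}
\left\lfloor\dfrac{r(r-1)n\alpha+n(n-1)\beta}{r^2+r}\right\rfloor, & \dfrac{d\beta}{r}\le\alpha\le\dfrac{d\beta}{r-1},\quad 2\le r\le n-2,\\[3mm]
(n-2)\alpha+\beta, & \dfrac{d\beta}{n-1}\le\alpha\le\dfrac{d\beta}{n-2}.
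\end{cases}
\]
\end{thm}

\subsection{Our Approach}

For Theorem~\ref{thm:general}, we bound the entropy of the messages sent by one helper in terms of the slacks $B_q-B$. A single use of this estimate gives the repair-matrix bound. Summing it over the rows of a triangle gives the improved Mohajer-Tandon bound.

For Theorem~\ref{thm:linear}, we multiply the blocks of the matrix of repair equations by the entries of a Cauchy matrix in a variable $z$, and take the determinant. Small repair bandwidth limits the number of its poles. A large file forces zeros of high order at $z=0$ and $z=\infty$.

Apart from basic properties of entropy and of determinants, the only fact assumed is that a nonzero rational function has equally many zeros and poles.

\subsection{Organization of the Paper}

Sec.~\ref{sec:lemma} contains the entropy lemma, and Sec.~\ref{sec:general} deduces Theorem~\ref{thm:general}. Sec.~\ref{sec:known} compares our arguments with the known ones and records what is borrowed. Theorem~\ref{thm:linear} is proved in Sec.~\ref{sec:linear}, which can be read on its own. Its tightness is recalled in Sec.~\ref{sec:ach}.

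\section{The Repair Matrix And Its Rows}\label{sec:lemma}

\subsection{Notation}

Let $S_i^j$ be the message that node $i$ sends to repair node $j$. The \emph{repair matrix} has $S_i^j$ in row $i$ and column $j$. We write $[v]=\{1,\dots,v\}$, $W_{[v]}=(W_1,\dots,W_v)$ and $S_i^L=(S_i^j)_{j\in L}$.

In Secs.~\ref{sec:lemma} and~\ref{sec:general}, every entropy is averaged over the $n!$ ways of numbering the nodes. The constraints of the code and the usual entropy inequalities survive this averaging, and entropies become invariant under permutations of the node indices. Define
\[
h_v=H(W_{v+1}\mid W_{[v]}),\qquad s_v=H(S_{v+1}^1\mid W_{[v]}),\qquad f_\ell=H(S_n^{[\ell]}).
\]
Thus any $\ell$ entries of one row have joint entropy $f_\ell$. In particular, $f_\ell\le\min\{\alpha,\ell\beta\}$ and $f_{\ell+m}\le f_\ell+f_m$. For $0\le v<k$, put
\[
x_v=\alpha-h_v,\qquad y_v=(d-v)\beta-h_v .
\]
Since $B=h_0+\dots+h_{k-1}$, the slack in the $q$th cut-set bound is
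\begin{equation}\label{eq:D}
D_q\;:=\;B_q-B\;=\;\sum_{v<q}x_v+\sum_{q\le v<k}y_v .
\end{equation}

\subsection{A Key Lemma}

\begin{lem}\label{lem:key}
The following inequalities hold.
\begin{enumerate}
\item[(a)] $s_{v+1}+\dots+s_d\le y_v$, for $0\le v<k$.
\item[(b)] $f_\ell\le x_v+\ell s_v$, for $1\le\ell\le v<k$.
\item[(c)] $B\le q\alpha+(f_1+\dots+f_{p-1})+ef_p$, for $0\le q\le k$ and $p=k-q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $j=v+1$, and let $S$ consist of the $d-v$ messages $S_i^j$ with $i>j$. Together with $W_{[v]}$, they determine $W_j$. Hence
\[
(d-v)\beta\;\ge\;H(S\mid W_{[v]})\;=\;h_v+H(S\mid W_{[j]})\;\ge\;h_v+\sum_{i=j+1}^{n}H(S_i^j\mid W_{[i-1]}).
\]
The last step is the chain rule, together with the fact that $W_{[i-1]}$ determines the messages of helpers earlier than $i$. The $i$th summand equals $s_{i-1}$.

(b) The tuple $S=S_{v+1}^{[\ell]}$ is a function of $W_{v+1}$. Therefore
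\[
f_\ell\;=\;I(S;W_{[v]})+H(S\mid W_{[v]})\;\le\;I(W_{v+1};W_{[v]})+\ell s_v\;\le\;x_v+\ell s_v .
\]

(c) From $W_{[q]}$ and the messages $S_i^j$ with $q<j\le k$ and $i>j$, we can rebuild $W_{q+1},\dots,W_k$ in turn, and hence the file. These messages form a trapezoid with one row of each length $1,\dots,p-1$ and $e$ rows of length $p$.
\end{proof}

Clearly $x_v\ge0$, and $y_v\ge0$ by (a). So every term in \eqref{eq:D} is nonnegative, and in particular $B\le\hat B$.

\section{Two Upper Bounds On The ER File Size}\label{sec:general}

The two subsections below together prove Theorem~\ref{thm:general}.

\subsection{The Repair-Matrix Bound}

Fix $1\le q\le k-2$, and let $\ell=\ell_q$ and $N=N_q$. By definition, $x_{q+1}+y_q=\beta+x_q+y_{q+1}$. Parts (b) and (a) of Lemma~\ref{lem:key}, followed by \eqref{eq:D}, give
\[
f_\ell\;\le\;x_{q+1}+\ell y_q\;=\;\beta+(x_q+y_{q+1})+(\ell-1)y_q\;\le\;\beta+D_{q+1}+(\ell-1)D_q .
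\]
Cut each row of the trapezoid in (c) into as many segments of length $\ell$ as possible. For $i\ell\le k-q$, exactly $d+1-q-i\ell$ rows have length at least $i\ell$, so there are $N$ segments. Charging $\beta$ for every message in (c) would give $B_q$. Charging $f_\ell$ for each segment instead gives $D_q\ge N(\ell\beta-f_\ell)$. Hence
\begin{equation}\label{eq:RM}
\big(1+N(\ell-1)\big)D_q+ND_{q+1}\;\ge\;N(\ell-1)\beta .
\end{equation}
Put $\epsilon=\hat B-B$. Since $B_{q+1}-B_q=\alpha-(d-q)\beta$, we have
\[
D_\mu=\epsilon+\theta,\qquad D_{\mu+1}=\epsilon,\qquad D_{\mu+2}=\epsilon+\beta-\theta .
\]
With these values, \eqref{eq:RM} reads $\epsilon\ge\epsilon_0$ for $q=\mu$, and $\epsilon\ge\epsilon_1$ for $q=\mu+1$. Thus $B\le B_{\rm RM}$.

\subsection{The Improved Mohajer-Tandon Bound}

Fix $0\le p\le k$, and let $q=k-p$ and $R=f_1+\dots+f_{p-1}$. Sum (b) with $\ell=v-q$ over $q<v<k$, and then apply (a) and \eqref{eq:D}:
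\begin{equation}\label{eq:R}
R\;\le\;\sum_{q<v<k}x_v+\sum_{q<v<k}(v-q)s_v\;\le\;\sum_{v<k}x_v+\sum_{q\le v<k}y_v\;\le\;D_k+D_q .
\end{equation}
Summing $f_p\le f_i+f_{p-i}$ over $0<i<p$ gives $(p-1)f_p\le2R$. Since $e=a(p-1)+b$, it follows that $ef_p\le2aR+b\min\{\alpha,p\beta\}$. Now (c) and \eqref{eq:R} yield
\[
B\;\le\;q\alpha+(1+2a)(k\alpha+B_q-2B)+b\min\{\alpha,p\beta\}.
\]
Solving for $B$ and substituting \eqref{eq:Bq} gives the $p$th expression in \eqref{eq:MT}. Thus $B\le B_{\rm MT}$. \hfill$\square$

\section{Discussion On The Known Proofs}\label{sec:known}

\subsection{Review of the Proofs of Theorem~\ref{thm:general}}

In \cite{SPK}, the repair-matrix bound comes from matching upper and lower estimates on the entropy of a sub-trapezoid, in four separate cases. The improved Mohajer-Tandon bound is proved there by the method of \cite{MT}. Three different expansions of $B$ are added so that row terms, column terms and joint row-and-column terms cancel.

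The ingredients of Lemma~\ref{lem:key} are known. Part (a) is an averaged form of Duursma's chain-rule inequality \cite[Sec.~2]{Du15}. The splitting in (b) goes back to Shah et al.\ \cite{Shah} and is used in \cite{SSK,SPK}. Part (c) is the trapezoidal configuration of \cite{SPK}, and averaging over permutations is taken from \cite{Tia433}. Inequality \eqref{eq:RM} is a single-helper case of Duursma's tiling bound \cite[Thm.~4.2]{Du14}. The step $(p-1)f_p\le2R$ is the splitting of a rectangle into two triangles from \cite{SPK}.

The simplification is that the row estimate behind the first bound also proves the second. The single line \eqref{eq:R} replaces the cancellation argument, and no column terms or joint terms are needed. In addition, the count \eqref{eq:lN} covers the four cases at once.

\subsection{Review of the Proofs of Theorem~\ref{thm:linear}}

The proof in \cite{PK,SPK} builds a chain of matrices by repeatedly intersecting column spaces, and carries rank estimates along the chain by induction. The proof in \cite{EMT} solves a recursive optimization problem. Duursma \cite{Du15} adjoins virtual nodes one at a time, applies his chain-rule inequality after each, and bounds their sizes inductively. Tian \cite{Tia26} combines that inequality with conditionally independent copies of the node contents, and uses induction on $r$ over all file distributions. His theorem covers nonlinear codes, which the argument below does not.

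Our proof has no induction and constructs no auxiliary codes, nodes or random variables. It shares with earlier work the matrix of repair equations, which is due to Duursma \cite[Sec.~2.1]{Du14}. The weighted matrix we form is Cauchy-like in the sense of the literature on displacement rank \cite{GKO}. Finding factors of a determinant by exhibiting kernel vectors is a classical technique \cite{Kra}. We know of no earlier use of such a determinant to bound the file size of a regenerating code.

\section{A Determinant-Based Approach To Bounding The ER File Size For Linear Codes}\label{sec:linear}

\subsection{The Matrix of Repair Equations}

In a linear code, node $i$ is rebuilt as a linear function of messages of length $\beta$, each of which is linear in the content of its sender. Hence every codeword satisfies
\[
W_i+\sum_{j\ne i}A_{i,j}W_j=0,\qquad 1\le i\le n,
\]
for certain $\alpha\times\alpha$ matrices $A_{i,j}$ of rank at most $\beta$. Put $A_{i,i}=I_\alpha$, let $H=(A_{i,j})$ be the resulting $n\alpha\times n\alpha$ matrix, and let $\rho=\rank H$. The code has dimension $B$ and lies in the kernel of $H$, so $\rho\le n\alpha-B$.

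\subsection{Counting Zeros and Poles}

\begin{lem}\label{lem:rank}
For every integer $r\ge1$,
\begin{equation}\label{eq:rank}
2\sum_{s=1}^{r}(n\alpha-s\rho)\;\le\;n(n-1)\beta .
\end{equation}
\end{lem}

\begin{proof}
Adjoin indeterminates $t_1,\dots,t_n$ to $\mathbb F$, which changes no ranks. Over this larger field, consider the following functions of $z$:
\[
K(z)=\left(\frac{1-z}{1-z\,t_j/t_i}\,A_{i,j}\right)_{i,j},\qquad \Delta(z)=\det K(z).
\]
The diagonal blocks of $K$ equal $I_\alpha$, and the other blocks vanish at $z=1$. So $\Delta(1)=1$, and $\Delta$ is a nonzero rational function. Invertible column operations that do not depend on $z$ only multiply $\Delta$ by a nonzero constant.

\emph{Poles.} The entries of $K$ are finite at $\infty$ and can have poles only at the $n(n-1)$ distinct points $t_i/t_j$ with $i\neq j$. The pole at $t_i/t_j$ is simple and occurs only in block $(i,j)$. After column operations, that block has at most $\beta$ nonzero columns, so $\Delta$ has a pole of order at most $\beta$ there. In total, $\Delta$ has at most $n(n-1)\beta$ poles, counted with multiplicity.

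\emph{Zeros.} Let $T=\operatorname{diag}(t_1I_\alpha,\dots,t_nI_\alpha)$. Expanding geometric series block by block gives
\[
\frac{K(z)}{1-z}=\sum_{u\ge0}z^u\,T^{-u}HT^{u},\qquad
\frac{K(1/z)}{1-z}=\sum_{u\ge0}z^u\,T^{u+1}HT^{-u-1}.
\]
Every coefficient in both series has rank $\rho$. In the first series, let $V_s$ be the common kernel of the first $s$ coefficients. Then $\dim V_s\ge n\alpha-s\rho$, and $K(z)w$ is divisible by $z^s$ for $w\in V_s$. Pass by column operations to a basis adapted to $V_1\supseteq\dots\supseteq V_r$. For each $s\le r$, at least $\dim V_s$ columns are now divisible by $z^s$. Hence $\Delta$ vanishes at $0$ to order at least $\sum_{s=1}^r(n\alpha-s\rho)$. The second series gives the same bound at $\infty$.

A nonzero rational function has as many zeros as poles on the projective line, which proves \eqref{eq:rank}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

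The left side of \eqref{eq:rank} equals $2rn\alpha-r(r+1)\rho$. Substituting $\rho\le n\alpha-B$ gives
\begin{equation}\label{eq:final}
r(r+1)B\;\le\;r(r-1)n\alpha+n(n-1)\beta
\end{equation}
for every $r\ge1$ and all $\alpha,\beta$. As $B$ is an integer, the values $2\le r\le n-2$ give the first case of the theorem. The value $r=n-1$ gives $B\le(n-2)\alpha+\beta$, which is the second case. \hfill$\square$

\section{On The Achievability Of The Bound For Linear Codes}\label{sec:ach}

It is known that the layered codes of \cite{Lay} attain \eqref{eq:final}. For $2\le m\le n$, such a code places an independent single-parity-check codeword of length $m$ on each $m$-subset of the nodes. Then
\[
\rho=\binom nm,\qquad B=n\alpha-\rho,\qquad n\alpha=m\rho,\qquad n(n-1)\beta=m(m-1)\rho .
\]
The two sides of \eqref{eq:rank} differ by $(m-r)(m-r-1)\rho$. So the $r$th inequality is tight for $m=r$ and $m=r+1$, and by space-sharing on the segment between these two codes.

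The determinant explains this equality. After reordering coordinates, $H$ is a direct sum of all-one matrices of size $m\times m$. Therefore $\Delta$ is a product of ordinary Cauchy determinants, each multiplied by $(1-z)^m$, and by Cauchy's formula it has no zeros other than $0$ and $\infty$.

\begin{thebibliography}{99}

\bibitem{Dim} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{Shah} N.~B. Shah, K.~V. Rashmi, P.~V. Kumar, and K.~Ramchandran, ``Distributed storage codes with repair-by-transfer and non-achievability of interior points on the storage-bandwidth tradeoff,'' arXiv:1011.2361, 2010.

\bibitem{Tia433} C.~Tian, ``Characterizing the rate region of the $(4,3,3)$ exact-repair regenerating codes,'' arXiv:1312.0914, 2013.

\bibitem{SSK} B.~Sasidharan, K.~Senthoor, and P.~V. Kumar, ``An improved outer bound on the storage-repair-bandwidth tradeoff of exact-repair regenerating codes,'' arXiv:1312.6079, 2013.

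\bibitem{SPK} B.~Sasidharan, N.~Prakash, M.~N. Krishnan, M.~Vajha, K.~Senthoor, and P.~V. Kumar, ``Outer bounds on the storage-repair bandwidth tradeoff of exact-repair regenerating codes,'' arXiv:1606.04467, 2016.

\bibitem{MT} S.~Mohajer and R.~Tandon, ``New bounds on the $(n,k,d)$ storage systems with exact repair,'' in \emph{Proc. IEEE ISIT}, 2015.

\bibitem{PK} N.~Prakash and M.~N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' arXiv:1501.03983, 2015.

\bibitem{EMT} M.~Elyasi, S.~Mohajer, and R.~Tandon, ``Linear exact repair rate region of $(k+1,k,k)$ distributed storage systems: A new approach,'' in \emph{Proc. IEEE ISIT}, 2015, pp.~2061--2065.

\bibitem{Du15} I.~M. Duursma, ``Shortened regenerating codes,'' arXiv:1505.00178, 2015.

\bibitem{Tia26} C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189, 2026.

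\bibitem{Du14} I.~M. Duursma, ``Outer bounds for exact repair codes,'' arXiv:1406.4852, 2014.

\bibitem{GKO} I.~Gohberg, T.~Kailath, and V.~Olshevsky, ``Fast Gaussian elimination with partial pivoting for matrices with displacement structure,'' \emph{Math. Comp.}, vol.~64, 1995.

\bibitem{Kra} C.~Krattenthaler, ``Advanced determinant calculus,'' \emph{S\'em. Lothar. Combin.}, vol.~42, Art.~B42q, 1999.

\bibitem{Lay} C.~Tian, B.~Sasidharan, V.~Aggarwal, V.~A. Vaishampayan, and P.~V. Kumar, ``Layered exact-repair regenerating codes via embedded error correction and block designs,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, 2015.

\end{thebibliography}

\end{document}
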